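\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\bin}{\operatorname{bin}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\EEE}{\textsc{Euclidean Embedding Editing}}
\newcommand{\EEO}{\textsc{Euclidean Embedding with Outliers}}
\newcommand{\EMVD}{\textsc{Euclidean Metric Violation Distance}}

\title{Euclidean Embedding Editing: The Optimal Dependence on\\ Dimension, Outliers and Distance Violations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\EEE{} asks whether a distance space on $n$ points becomes isometrically embeddable in $\R^d$ after deleting at most $k_O$ outliers and modifying at most $k_M$ distances, subject to a weight budget. Bentert, Fomin, Golovach, Ramanujan and Saurabh [SoCG '25] solved it in time $(dk)^{O(d+k)}+n^{O(1)}$, where $k=k_O+k_M$. We give a deterministic algorithm with running time
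\[
\Bigl(2+\frac{d+k_M}{k_O}\Bigr)^{O(k_O)}\binom{d+\lceil\sqrt{k_M}\,\rceil}{d}^{O(\sqrt{k_M})}+n^{O(1)}.
\]
Under the Exponential Time Hypothesis (ETH), we show that this is optimal, up to the constants in the exponents, throughout the range of the three parameters.

In terms of $d$ and $k$, the optimal dependence is $(2+d/\sqrt k)^{\Theta(k)}$. When only distances may be modified, it is $2^{\Theta(\sqrt k\log k)}$ in every fixed dimension. When $d=k$, it is $k^{\Theta(k)}$, so the known $2^{d+k}$ bound for outliers has no analogue for modifications.
\end{abstract}

\section{Introduction}

A \emph{distance space} is a finite set $X$ with a symmetric function $\rho\colon X\times X\to\R_{\ge0}$ that vanishes on the diagonal. By classical distance geometry~\cite{Blumenthal}, one can decide in polynomial time whether $\rho$ records the Euclidean distances between (not necessarily distinct) points of $\R^d$. Measured data often fail this test because a few points or a few distances are wrong. Bentert et al.~\cite{BFGRS} formalized the task of repairing such data as follows. Here $X^{(2)}$ is the set of unordered pairs of distinct points, and $n=|X|$.

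\begin{center}
\fbox{\parbox{0.93\textwidth}{
\EEE\\[2pt]
\emph{Input:} A distance space $(X,\rho)$, weights $w_O\colon X\to\mathbb Z_{\ge0}$ and $w_M\colon X^{(2)}\to\mathbb Z_{\ge0}$, and integers $W,k_O,k_M\ge0$ and $d\ge1$.\\[2pt]
\emph{Question:} Are there $O\subseteq X$ and $D\subseteq X^{(2)}$ with $|O|\le k_O$, $|D|\le k_M$ and $w_O(O)+w_M(D)\le W$ such that $X\setminus O$ embeds isometrically in $\R^d$ after the distances in $D$ are suitably changed?}}
\end{center}

The case $k_M=0$ is \EEO, and the case $k_O=0$ is \EMVD. Throughout the introduction, $k=k_O+k_M$.

\medskip\noindent
\textbf{Example.} Take four points with four sides of length $1$ and diagonals of lengths $1$ and $\sqrt2$. They do not embed in $\R^2$. We may delete any point, change the first diagonal to $\sqrt2$, or change the second diagonal to $\sqrt3$ or to $0$. Thus, even when $D$ is known, the new distances have to be found by solving polynomial equations.
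\medskip

The main algorithm of~\cite{BFGRS} runs in time $(dk)^{O(d+k)}+n^{O(1)}$. The same paper shows NP-hardness for $d=1$ and W[1]-hardness for the parameter $k$, so neither parameter can be dropped. We determine the best possible dependence on the parameters.

\subsection{Our results}

Logarithms are binary. Put $m=\lceil\sqrt{k_M}\,\rceil$ and
\[
\Lambda_O=k_O\log\Bigl(2+\frac{d+k_M}{k_O}\Bigr),\qquad
\Lambda_M=m\log\binom{d+m}{d},\qquad
\Lambda=\Lambda_O+\Lambda_M,
\]
with $\Lambda_O=0$ if $k_O=0$. For $m\ge1$ we have
\begin{equation}\label{eq:ranges}
\Lambda_M=\Theta\bigl(dm\log(2m/d)\bigr)\ \text{ if } d\le m,\qquad
\Lambda_M=\Theta\bigl(m^2\log(2d/m)\bigr)\ \text{ if } d\ge m .
\end{equation}

\begin{theorem}\label{thm:upper}
\EEE{} can be solved deterministically in time $2^{O(\Lambda)}+n^{O(1)}$ on the real RAM. If the squared distances are rational, it can be solved with $2^{O(\Lambda)}+|I|^{O(1)}$ bit operations, where $|I|$ is the length of the input.
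\end{theorem}

The lower bound is a reduction that works for every triple of parameters.

\begin{theorem}\label{thm:lower}
There are a constant $c>0$ and an algorithm with the following property. Given $(d,k_O,k_M)$ and a 3-CNF formula with at most $c\Lambda$ clauses, it constructs, in time polynomial in $d+k_O+k_M$, an equivalent instance of \EEE{} with these parameters and with rational squared distances.
\end{theorem}

ETH implies that satisfiability of 3-CNF formulas with $\nu$ clauses cannot be decided in time $2^{o(\nu)}$~\cite{IPZ}. Let $\mathcal P$ be any set of triples such that, given $\nu$, one can find in time $2^{o(\nu)}$ a triple in $\mathcal P$ with $\Lambda=\Theta(\nu)$ and $d=2^{o(\nu)}$. By Theorem~\ref{thm:lower}, ETH rules out time $2^{o(\Lambda)}|I|^{O(1)}$ even for the instances with parameters in $\mathcal P$. This is what we mean by \emph{optimal}. The condition on $\mathcal P$ excludes only sets that are too sparse or too hard to compute, and the range in which $2^\Lambda$ is polynomial in $d$.

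\begin{corollary}\label{cor:main}
Up to an additive polynomial term, the following running times are achievable, and they are optimal under ETH.
\begin{enumerate}
\item $(2+d/\sqrt k)^{O(k)}$ for \EEE.
\item $(2+d/k)^{O(k)}$ for \EEO.
\item $(2+\sqrt k/d)^{O(d\sqrt k)}$ for \EMVD{} when $d\le\sqrt k$, and $(2+d/\sqrt k)^{O(k)}$ when $d\ge\sqrt k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Items 2 and 3 are the cases $k_M=0$ and $k_O=0$. For item 1, use~\eqref{eq:ranges} and
\[
\Lambda_O\le k_O\log(2+d/k_O)+k_O\log(1+k_M/k_O)\le k\log(2+d/k)+2k.
\]
The bound is attained by $k_O=k$ if $d\le\sqrt k$, and by $k_M=k$ otherwise.
\end{proof}

In particular, \EMVD{} is subexponential in $k$ whenever $d=o(\sqrt k)$. In every fixed dimension it takes time $2^{O(\sqrt k\log k)}+n^{O(1)}$, and the logarithm is necessary. Taking $d=k$ shows that it has no $2^{O(d+k)}|I|^{O(1)}$ algorithm under ETH.

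We do not optimize constants in exponents. Our reductions use polynomially bounded weights and distances of polynomial bit length. The lower bound for modifications on the line also holds for unit weights (Lemma~\ref{lem:line}). We do not know whether $\Lambda$ is optimal for unit weights in the whole range.

\subsection{Related work}

Sidiropoulos, Wang and Wang~\cite{SWW} introduced \EEO. Bentert et al.~\cite{BFGRS} solved it in time $\min\{(d+3)^k,2^{d+k}\}n^{O(1)}$. They also compressed general instances to $O((dk)^2)$ points. Bentert, Fomin, Golovach and Ramanujan~\cite{BFGR} recently tested Euclidean realizability through the characteristic polynomial of the Gram matrix, for a problem on shortest-path metrics. Combining their test with the compression gives time $(dk)^{O(k)}+n^{O(1)}$, the best bound that we can derive directly from earlier work.

Bhore, Dey, de Mesmay and Newman~\cite{BDMN} and, independently, Fan~\cite{Fan} gave approximation schemes for \EMVD{} in fixed dimension, and proved hardness of approximation in unbounded dimension. The completion problem, in which $D$ is given, is studied in~\cite{FGRS}, and the related matrix rigidity problem in~\cite{FLMSZ}. For repairing a table into an arbitrary metric, the optimal dependence is $2^{\Theta(k)}$~\cite{BLL}.

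We use several ideas from earlier work.
\begin{itemize}
\item The branching in Section~\ref{sec:reduce} adapts the second outlier algorithm of~\cite{BFGRS}. Splitting points into a projection and a residual vector is also central to~\cite{BDMN,Fan}.
\item Lemma~\ref{lem:supports} is an algorithmic form of the zero-pattern argument of R\'onyai, Babai and Ganapathy~\cite{RBG}. A count by bases, errors along them, and zero patterns also appears in work on matrix completion~\cite{Yan}.
\item Lemma~\ref{lem:inverse} uses a Hilbert-matrix deformation in the manner of Jeronimo, Perrucci and Tsigaridas~\cite{JPT}, and the rational univariate representation~\cite{Rouillier}.
\item Encoding $n\log n$ bits in the weight of a perfect matching, as in Lemma~\ref{lem:line}, is due to Soca\l a~\cite{Socala}. Fixing a norm with a spare coordinate, as in Lemma~\ref{lem:high}, is used in~\cite{Fan}.
\end{itemize}

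\section{Preliminaries}\label{sec:prelim}

We work with the squared distances $\Delta=\rho^2$. In auxiliary instances, $\Delta$ may take negative values. For a map $\varphi$ from a subset of $X$ to $\R^d$, the \emph{error set} $\err(\varphi)$ consists of the pairs $uv$ in its domain with $\|\varphi(u)-\varphi(v)\|^2\ne\Delta(u,v)$. A set $D$ is \emph{feasible} if $\err(\varphi)\subseteq D$ for some $\varphi\colon X\to\R^d$. As weights are nonnegative, we may regard a solution as a pair $(O,\varphi)$ with $\varphi\colon X\setminus O\to\R^d$ and $D=\err(\varphi)$.

The function $\bin(a,b)=\binom{a+b}{a}$ is symmetric, nondecreasing, and submultiplicative in each argument. It satisfies $\sum_{j\le b}\binom aj\le\bin(a,b)$ and, for $b\ge1$,
\[
(1+a/b)^b\le\bin(a,b)\le\bigl(e(1+a/b)\bigr)^b .
\]

A nonempty set $Z\subseteq X$ is \emph{independent} if it embeds isometrically as an affinely independent set. Identify $Z$ with its image, and let $L$ be its affine hull. For every $v\in X$, there is a unique pair $(\pi(v),h(v))\in L\times\R$ with
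\[
\|\pi(v)-z\|^2+h(v)=\Delta(v,z)\qquad\text{for all }z\in Z .
\]
Indeed, subtracting one equation from the others leaves a nonsingular linear system for $\pi(v)$. In barycentric coordinates, computing this pair takes only rational operations. If $v$ is placed at the correct distances from $Z$, then $\pi(v)$ is its orthogonal projection to $L$, and $h(v)$ is its squared distance from $L$. If $h(v)>0$, then $Z\cup\{v\}$ is independent.

\begin{proposition}[{\cite[Chapters 13 and 14]{BPR}}]\label{prop:real}
\leavevmode
\begin{enumerate}
\item Whether a polynomial of degree at most $8$ in $N$ variables has a real zero can be decided in time $2^{O(N)}$.
\item A first-order sentence over $\R$ with a bounded number of variables can be decided in time polynomial in its length and in the degrees of its polynomials.
\end{enumerate}
For rational coefficients, the same bounds hold in the bit model, up to a factor polynomial in the bit length.
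\end{proposition}

\begin{proposition}[{\cite[Chapter 3, \S4, and Appendix A]{GKZ}; see also \cite[\S2.3]{BFMT}}]\label{prop:res}
Let $f_0,\dots,f_{p+N}$ be forms on $\mathbb P^p\times\mathbb P^N$ of bidegrees $(a_i,b_i)$, with all $a_i,b_i\ge1$. There is a polynomial $\Res$ in their coefficients that vanishes exactly when they have a common complex zero. Put $a=\sum_i a_i-p$ and $b=\sum_i b_i-N$. The Koszul complex of the forms in bidegree $(a,b)$ is exact if and only if $\Res\ne0$, and then its determinant is $\pm\Res$.
\end{proposition}

This complex has one summand for each $J\subseteq\{0,\dots,p+N\}$, namely the space of forms of bidegree $(a,b)-\sum_{i\in J}(a_i,b_i)$. These bidegrees are at least $(-p,-N)$, so the corresponding line bundles have no higher cohomology, as the cited theorem requires. The determinant of the complex is an alternating product of minors, found by Gaussian elimination. Hence, if $E$ is the total dimension of the complex, then $\deg\Res\le E$, and $\Res^2$ can be evaluated in time $E^{O(1)}$.

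All other numerical steps of our algorithm are polynomial arithmetic, interpolation and Gaussian elimination. So one analysis covers both models of computation.

\section{Reducing to instances with few points}\label{sec:reduce}

In this section we derive Theorem~\ref{thm:upper} from the following statement about small instances without outliers. It is proved in Section~\ref{sec:core}.

\begin{theorem}\label{thm:core}
Let $d,k_M\ge1$, $|X|\le2k_M+1$ and $\Delta\colon X^{(2)}\to\R$. In time $2^{O(\Lambda_M)}$, one can list a family of feasible sets of size at most $k_M$ that contains every error set $\err(\varphi)$, $\varphi\colon X\to\R^d$, of size at most $k_M$.
\end{theorem}

The reduction has three steps. We first find a flat that contains all points untouched by a solution. We then split the instance into a small part orthogonal to the flat and a covering problem. Finally, we solve the covering problem by branching.

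\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a hypothetical solution $(O,\varphi^*)$ with $D=\err(\varphi^*)$. Call a point \emph{dirty} if it lies in $O$ or in a pair of $D$, and \emph{clean} otherwise. There are at most $s=k_O+2k_M$ dirty points.

\paragraph{Step 1: finding the flat.}
We maintain disjoint sets $Z$ and $U$, initially empty, with $Z$ empty or independent. The functions $\pi$ and $h$ refer to the current $Z$. Look for a point $v\notin Z\cup U$ such that $Z=\emptyset$ or $h(v)\ne0$. If there is none, output $(Z,U)$. Otherwise, recurse on each of the following options that applies.
\begin{itemize}
\item If $|Z|\le d$, and $Z=\emptyset$ or $h(v)>0$, add $v$ to $Z$.
\item If $|U|<s$, add $v$ to $U$.
\end{itemize}
The search tree has at most $\bin(d+1,s)$ leaves. If $Z$ consists of clean points and the chosen point $v$ is clean, then $\varphi^*(v)$ lies outside the affine hull of $\varphi^*(Z)$, so the first option applies. Hence, in some output, all of $Z$ is clean and all of $U$ is dirty.

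For each output, try every $O_1\subseteq U$ with $|O_1|\le k_O$ such that $C=U\setminus O_1$ has at most $2k_M$ points. The intended choice is $O_1=O\cap U$. If $Z=\emptyset$, then $U=X$. In that case, apply Theorem~\ref{thm:core} to $C$ and test the weight of $O_1$ together with each listed set. From now on, assume $Z\ne\emptyset$.

\paragraph{Step 2: splitting the instance.}
Put $Y=X\setminus U$ and $d'=d-|Z|+1$. We have $h=0$ on $Y$. Write $\R^d=L\times\R^{d'}$, and consider the maps
\begin{equation}\label{eq:split}
\varphi(v)=(\pi(v),0)\quad(v\in Y),\qquad
\varphi(u)=(\pi(u),\omega(u)),\ \ \|\omega(u)\|^2=h(u)\quad(u\in C).
\end{equation}
For the intended choices, $\varphi^*$ is, up to an isometry, a restriction of such a map. This is because $D$ has no pair that meets $Z$.

The errors of~\eqref{eq:split} that meet $Y$ do not depend on $\omega$. They form the set
\[
\Gamma=\bigl\{uv:\ v\in Y,\ u\in (Y\cup C)\setminus\{v\},\ \|\pi(u)-\pi(v)\|^2+h(u)\ne\Delta(u,v)\bigr\}.
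\]
To describe the other errors, add a point $o$ to $C$, representing the origin of $\R^{d'}$, and define
\[
\Delta'(o,u)=h(u),\qquad \Delta'(u,v)=\Delta(u,v)-\|\pi(u)-\pi(v)\|^2\qquad(u,v\in C).
\]
The admissible maps $\omega$ are exactly the maps $C\cup\{o\}\to\R^{d'}$ that send $o$ to $0$ and have no error at $o$ with respect to $\Delta'$. Their errors are the errors of~\eqref{eq:split} inside $C$.

Apply Theorem~\ref{thm:core} to $(C\cup\{o\},\Delta')$ in dimension $d'$, and keep the listed sets $D_1$ that have no pair containing $o$. Here and in Step 1, the cases $k_M=0$ and $d'=0$ are immediate, since there is only one map up to translation. For the intended choices, $D\cap C^{(2)}$ is kept.

\paragraph{Step 3: covering $\Gamma$.}
Start with $O_2=D_2=\emptyset$. While some pair of $\Gamma\setminus D_2$ is disjoint from $O_2$, branch by adding it to $D_2$ or adding one of its endpoints in $Y$ to $O_2$. Abandon a branch if $|O_2|>k_O$ or $|D_2|>k_M$. At most $2^{k_O}\bin(k_O,k_M)$ pairs $(O_2,D_2)$ result. For the intended choices, one of them has $O_2\subseteq O$ and $D_2\subseteq D$.

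Accept if some combination $(O_1\cup O_2,\,D_1\cup D_2)$ meets the three budgets. Every accepted combination is a solution, as witnessed by~\eqref{eq:split}. If $(O,\varphi^*)$ exists, some combination is contained in $(O,D)$ and is accepted.

\paragraph{Running time.}
We have
\[
\bin(d+1,s)\le\bin(d+1,2k_M)\,\bin(d+1+2k_M,k_O).
\]
The first factor is at most $\bin(2d,2m^2)\le\bin(d,m)^{4m}=2^{4\Lambda_M}$, and the second is $2^{O(\Lambda_O)}$. There are at most $\bin(s,k_O)=2^{O(\Lambda_O)}$ choices of $O_1$, and Step 3 has $2^{O(\Lambda_O)}$ branches. The total time is $2^{O(\Lambda)}n^{O(1)}$. The additive form follows from $ab\le a^2+b^2$.
\end{proof}

\section{Listing the error sets of a small instance}\label{sec:core}

In this section we prove Theorem~\ref{thm:core}. Write $k=k_M$. Since $n\le2k+1$, we may assume that $d\le2k$.

The proof again has three steps. Section~\ref{sec:frames} describes all relevant maps by a few polynomial families, each with $O(md+d^2)$ parameters. Section~\ref{sec:supports} lists candidate error sets for each family by linear algebra. Section~\ref{sec:test} tests the candidates.

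\subsection{Frames}\label{sec:frames}

A \emph{frame} $(\prec,B,F)$ consists of
\begin{itemize}
\item a linear order $\prec$ on $X$,
\item a set $B=\{b_0\prec\dots\prec b_r\}$ with $r\le d$, where $b_0$ is the first point of $X$, and
\item a set $F$ of pairs $bv$ with $b\in B$ and $b\prec v$.
\end{itemize}
A map $\varphi$ \emph{fits} the frame if two conditions hold. First, $B$ is the set of points whose image lies outside the affine hull of the images of their predecessors. Second, $F$ contains every pair $bv\in\err(\varphi)$ with $b\in B$ and $b\prec v$.

We order the points roughly by their degree in the error graph. A point of large degree then has few successors, which keeps both $F$ and the number of choices for $F$ small.

\begin{lemma}\label{lem:frames}
In time $2^{O(\Lambda_M)}$, one can list frames with $|F|\le4md$ such that every $\varphi$ with $|\err(\varphi)|\le k$ fits one of them.
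\end{lemma}

\begin{proof}
Let $\theta=\lceil\sqrt{k/d}\,\rceil$. Enumerate all vectors $q\in\mathbb Z_{\ge0}^X$ with $\theta\sum_vq_v\le2k$. The intended vector is $q_v=\lfloor\deg(v)/\theta\rfloor$, with degrees taken in the graph $\err(\varphi)$. Order $X$ by nondecreasing $q_v$, breaking ties in a fixed way, and enumerate all choices of $B$. For each $b\in B$, enumerate the sets of successors of $b$ of size
\[
\text{at most }\theta-1\ \text{ if }q_b=0,\qquad\text{at most }\delta_b=2q_b\theta\ \text{ if }q_b\ge1 .
\]
Let $F$ join each $b$ to its chosen successors. For the intended $q$, these bounds are at least $\deg(b)$. So $\varphi$ fits one of the resulting frames.

Suppose $q_b\ge1$, and let $a_b$ be the number of successors of $b$. Each successor $v$ has $q_v\ge q_b$. Therefore
\begin{equation}\label{eq:product}
a_b\delta_b\le4k\le(2m)^2,\qquad\text{and also}\qquad\sum_b\delta_b\le4k .
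\end{equation}
Thus $b$ chooses at most $\min\{a_b,\delta_b\}\le2m$ successors. Since also $\theta-1\le m$, we get $|F|\le2m(d+1)\le4md$.

It remains to count. We have $\sum_v q_v\le2\sqrt{kd}$, $|B|\le d+1=O(\sqrt{kd})$ and $\theta-1<\sqrt{k/d}$. So there are $(n+1)^{O(\sqrt{kd})}$ choices for $q$, for $B$, and for the successors of the points with $q_b=0$. This is $2^{O(\Lambda_M)}$ by~\eqref{eq:ranges} and $n+1\le4m^2$, as we now check.
\begin{itemize}
\item If $d\le m$, then $\sqrt d\log(2m)\le\sqrt d\,(1+\log d)\log(2m/d)=O(d\log(2m/d))$.
\item If $d>m$, then $y=d/m$ lies in $(1,2m]$, so $\log(2m)/\sqrt m=O(\log(2y)/\sqrt y)$. This says that $\sqrt d\log(2m)=O(m\log(2d/m))$.
\end{itemize}

For a point with $q_b\ge1$ and any $t\ge1$, the number of choices is, by~\eqref{eq:product},
\[
\sum_{j\le\delta_b}\binom{a_b}{j}\le\sum_{j\le\delta_b}\binom{a_b}{j}\binom{\delta_b}{j}
\le\sum_{j\le\delta_b}\frac{(2m)^{2j}}{j!^2}
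\le t^{2\delta_b}\sum_{j\ge0}\Bigl(\frac{(2m/t)^j}{j!}\Bigr)^2\le t^{2\delta_b}e^{4m/t}.
\]
The product over these points is at most $t^{8k}e^{8md/t}$. For $t=\max\{1,d/m\}$, it is $2^{O(\Lambda_M)}$.
\end{proof}

\begin{lemma}\label{lem:param}
For each frame of Lemma~\ref{lem:frames}, one can construct polynomial maps $P_v\colon\R^N\to\R^d$, $v\in X$, of degree at most $2$, with $N\le4md+d^2$. They have the property that every $\varphi$ that fits the frame equals $v\mapsto P_v(z)$ for some $z\in\R^N$, up to an isometry.
\end{lemma}

\begin{proof}
The variables are $x_e$ for $e\in F$, and $M_{ji}$ for $1\le i\le j\le r$. For $b\in B$ and $b\preceq v$, let $\tau(b,v)$ be $x_{bv}$ if $bv\in F$, and $\Delta(b,v)$ otherwise. Define the $j$-th coordinate of $P_v$ to be
\[
\sum_{i=1}^{j}M_{ji}\cdot\tfrac12\bigl(\tau(b_0,b_i)+\tau(b_0,v)-\tau(b_i,v)\bigr)
\]
if $j\le r$ and $b_j\preceq v$, and $0$ otherwise.

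Suppose $\varphi$ fits the frame, and translate so that $\varphi(b_0)=0$. Give each $x_e$ the value of the squared distance under $\varphi$. Then the factor multiplying $M_{ji}$ is $\ip{\varphi(b_i)}{\varphi(v)}$. Choose $M$ so that the vectors $e_j=\sum_{i\le j}M_{ji}\varphi(b_i)$ are the Gram--Schmidt orthonormalization of $\varphi(b_1),\dots,\varphi(b_r)$. If $b_j\preceq v$, the displayed sum is $\ip{e_j}{\varphi(v)}$. If $v\prec b_j$, then $\varphi(v)$ lies in the span of $e_1,\dots,e_{j-1}$, so $\ip{e_j}{\varphi(v)}=0$. Finally, the vectors $e_1,\dots,e_r$ span the image of $\varphi$.
\end{proof}

\subsection{Listing small supports}\label{sec:supports}

The \emph{support} of a point $z$ with respect to polynomials $f_1,\dots,f_s$ is $\{i:f_i(z)\ne0\}$.

\begin{lemma}\label{lem:supports}
Let $f_1,\dots,f_s$ have degree at most $4$ in $N$ variables, and put $K=\bin(N,4k)$. In time $(sK)^{O(1)}$, one can list at most $K$ sets of size at most $k$, among them every support of size at most $k$.
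\end{lemma}

\begin{proof}
We add the polynomials one at a time, starting from the list $\{\emptyset\}$. When $f_j$ is added, replace each listed set $D$ by $D$ and $D\cup\{j\}$, and discard the sets of size more than $k$. By induction, the list now contains all supports of size at most $k$ with respect to $f_1,\dots,f_j$.

Sort the list by nonincreasing size, and put $g_D=\prod_{i\in D}f_i$. Discard each $D$ for which $g_D$ is a linear combination of the polynomials $g_{D'}$ of earlier sets. The remaining polynomials are linearly independent and have degree at most $4k$, so there are at most $K$ of them.

Suppose $D$ is the support of $z$. No earlier set $D'$ is contained in $D$, so $g_{D'}(z)=0$ for all of them. But $g_D(z)\ne0$. Hence $D$ is not discarded.
\end{proof}

\subsection{Testing a candidate}\label{sec:test}

When $d>m$, the unknown distances give at most $k$ variables, but the conditions on them have degree $\Theta(d)$. A general decision procedure would take time $d^{O(k)}$, which is too slow when $d$ is slightly larger than $m$. The next lemma uses the fact that the conditions are linear in the inverse of a Gram matrix. In this subsection, $G\succ0$ and $G\succeq0$ mean that $G$ is positive definite and positive semidefinite, respectively.

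\begin{lemma}\label{lem:inverse}
Let $p,r\ge1$, and let $G(x)$ be a symmetric $r\times r$ matrix whose entries are affine in $x\in\R^p$. Let $g_1,\dots,g_s$ be polynomials of degree at most $2$ in $x$ and at most $1$ in the entries of an $r\times r$ matrix $Y$. In time $s^{O(1)}(2+r^2/p)^{O(p)}$, one can decide whether some $x$ satisfies $G(x)\succ0$ and $g_i(x,G(x)^{-1})=0$ for all $i$.
\end{lemma}

\begin{proof}
Put $N=r^2$. Let $y_1,\dots,y_N$ be the entries of $Y$, and write $z=(x,y)$. With $x_0=y_0=1$ and $c_{ij}=1/(i+j+1)$, define
\[
Q=\|G(x)Y-I\|_F^2+\sum_ig_i^2,\qquad H=\sum_{i=0}^p\sum_{j=0}^Nc_{ij}\,x_i^4y_j^2 .
\]
We look for a \emph{solution}, that is, a real $z$ with $Q(z)=0$ and $G(x)\succ0$. The function $H$ is positive and has compact sublevel sets. All minors of the Cauchy matrix $(c_{ij})$ are nonzero.

\begin{claim}\label{cl:critical}
If $z^*$ is a solution and $0<\varepsilon<1/H(z^*)$, then $Q+\varepsilon H$ has a real critical point with $G\succ0$, $H\le H(z^*)$ and $Q\le\varepsilon H(z^*)$. Conversely, if $Q$ has infimum $0$ on $\{G\succ0,\ H\le R\}$ for some $R$, then there is a solution.
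\end{claim}

\begin{proof}
The function $Q+\varepsilon H$ attains its minimum on the closed set $\{G\succeq0\}$, and the minimum is at most $\varepsilon H(z^*)$. This gives both inequalities at a minimizer. There, $\|GY-I\|_F<1$, so $G$ is invertible and hence positive definite. Thus the minimizer is an interior point, and so it is critical.

For the converse, compactness gives a point with $Q=0$ and $G\succeq0$. At this point $GY=I$, so $G\succ0$.
\end{proof}

Homogenize $Q$ and $H$ to bidegree $(4,2)$ using $x_0$ and $y_0$. Let $\nabla$ denote the list of partial derivatives with respect to $x_1,\dots,x_p,y_1,\dots,y_N$. Then $\nabla(Q+\varepsilon H)$ consists of $p$ forms of bidegree $(3,2)$ and $N$ forms of bidegree $(4,1)$.

\begin{claim}\label{cl:infinity}
For all but finitely many $\varepsilon$, the system $\nabla(Q+\varepsilon H)=0$ has no complex zero in $\mathbb P^p\times\mathbb P^N$ with $x_0y_0=0$.
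\end{claim}

\begin{proof}
First consider a zero of $\nabla H$. Let $J_x=\{i\ge0:x_i\ne0\}$ and $J_y=\{j\ge0:y_j\ne0\}$. Both sets are nonempty. For $i\in J_x\setminus\{0\}$, we have $\sum_{j\in J_y}c_{ij}y_j^2=0$. Since all minors are nonzero, $|J_x\setminus\{0\}|<|J_y|$. In the same way, $|J_y\setminus\{0\}|<|J_x|$. If $x_0=0$, we get
\[
|J_x|<|J_y|\le|J_y\setminus\{0\}|+1\le|J_x|,
\]
a contradiction. The case $y_0=0$ is symmetric. Hence the polynomial $\sigma\mapsto\Res(x_0y_0,\nabla(\sigma Q+H))$ is nonzero at $\sigma=0$, and so has finitely many roots. Put $\sigma=1/\varepsilon$.
\end{proof}

We next cover the critical points by a few rational maps in two variables. For $u\in\R^{p+N}$, define
\[
\chi(\varepsilon,T,u)=\Res\Bigl(Tx_0y_0-\sum_{i\ge1}u_ix_iy_0-\sum_{j\ge1}u_{p+j}x_0y_j,\ \ \nabla(Q+\varepsilon H)\Bigr)^2 .
\]
In Proposition~\ref{prop:res} we have $a=4N+2p+1$ and $b=2p+1$, and only the summands with $|J|\le b$ can be nonzero. So the dimension of the complex satisfies
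\[
E\le\bin(p+N+1,b)\,\bin(a,p)\,\bin(N,b)=(2+N/p)^{O(p)} .
\]

Fix $\varepsilon$ outside the exceptional set of Claim~\ref{cl:infinity}. The zeros of $\nabla(Q+\varepsilon H)$ form a projective variety contained in an affine space, hence a finite set $\mathcal Z$. As a polynomial in $(T,u)$, $\chi$ vanishes exactly on the hyperplanes $T=u\cdot z$ for $z\in\mathcal Z$. Therefore
\[
\chi=c\prod_{z\in\mathcal Z}(T-u\cdot z)^{\mu_z},\qquad c\ne0,\quad\mu_z\ge1,\quad\sum_z\mu_z\le2E .
\]
Let $u^{(l)}=(1,l,\dots,l^{p+N-1})$. For each $z\in\mathcal Z$, some positive integer $l\le2E(p+N)$ satisfies $u^{(l)}\cdot z\ne u^{(l)}\cdot z'$ for all other $z'\in\mathcal Z$. Differentiating the product at $u=u^{(l)}$ and $T=u^{(l)}\cdot z$ gives $\partial_T^{\mu_z}\chi\ne0$ and $\partial_{u_i}\partial_T^{\mu_z-1}\chi=-z_i\,\partial_T^{\mu_z}\chi$. Thus every real $z\in\mathcal Z$ equals $\psi_{l,\mu}(\varepsilon,T)$ for some real $T$, some $l\le2E(p+N)$ and some $1\le\mu\le2E$, where
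\[
\psi_{l,\mu}(\varepsilon,T)=\Bigl(-\frac{\partial_{u_i}\partial_T^{\mu-1}\chi}{\partial_T^{\mu}\chi}\bigl(\varepsilon,T,u^{(l)}\bigr)\Bigr)_{i=1}^{p+N}.
\]
We compute these maps in time $E^{O(1)}$ by interpolating $\chi$ as a polynomial in $\varepsilon$, $T$ and one coordinate $u_i$ at a time.

By Claim~\ref{cl:critical}, a solution exists if and only if
\[
\exists R\ \ \forall\eta>0\ \ \exists\varepsilon,T\ \ \bigvee_{l,\mu}\bigl[\psi_{l,\mu}(\varepsilon,T)\text{ is defined and satisfies }G\succ0,\ H\le R,\ Q\le\eta\bigr].
\]
Express $G\succ0$ by leading principal minors and clear denominators. The result is a sentence with four variables whose length and degree are $E^{O(1)}$. Proposition~\ref{prop:real} decides it in time $E^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
For each frame of Lemma~\ref{lem:frames}, apply Lemma~\ref{lem:supports} to the polynomials
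\[
f_{uv}=\|P_u-P_v\|^2-\Delta(u,v),\qquad uv\in X^{(2)} .
\]
If $\varphi$ fits the frame, then $\err(\varphi)$ is a support by Lemma~\ref{lem:param}. So it is listed if its size is at most $k$. For $d\le m$, we have $K\le\bin(5md,4m^2)=(2m/d)^{O(md)}$. For $d>m$, we have $K\le\bin(5d^2,4m^2)=(2d/m)^{O(m^2)}$. In both cases, $K=2^{O(\Lambda_M)}$.

It remains to filter the candidates $D$. We need a test that accepts only feasible sets, and that accepts $D$ whenever $D=\err(\varphi)$ for a map $\varphi$ fitting the current frame.

If $d\le m$, test whether $\sum_{e\notin D}f_e^2$ has a real zero. This test has both properties, and it takes time $2^{O(md)}$ by Proposition~\ref{prop:real}.

If $d>m$, introduce a variable $x_e$ for each $e\in D$. Let $\tau(u,v)$ be $x_{uv}$ if $uv\in D$, and $\Delta(u,v)$ otherwise. Define the $X\times X$ matrix
\[
A(x)_{uv}=\tfrac12\bigl(\tau(b_0,u)+\tau(b_0,v)-\tau(u,v)\bigr).
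\]
Let $S(x)$ consist of its columns $b_1,\dots,b_r$, and let $G(x)$ be its principal submatrix on these points. Test whether some $x$ satisfies
\[
G(x)\succ0\qquad\text{and}\qquad A(x)=S(x)\,G(x)^{-1}S(x)^{\mathsf T}.
\]
If so, $A(x)$ is the Gram matrix of vectors in $\R^r$ whose squared distances are given by $\tau$. Hence $D$ is feasible. Conversely, if $\varphi$ fits the frame and $D=\err(\varphi)$, then its squared distances pass the test, because $\varphi(B)$ is an affine basis of its image. If $r=0$ or $D=\emptyset$, the test is linear algebra. Otherwise, Lemma~\ref{lem:inverse} applies with $p=|D|\le m^2$ and takes time $(2+d^2/m^2)^{O(m^2)}=2^{O(\Lambda_M)}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We give four reductions: two for the two parts of $\Lambda_O$, and two for $\Lambda_M$.

Fix $(d,k_O,k_M)$, and let $\nu$ be the number of clauses of the input formula. We say that we can \emph{encode $\Omega(f)$ clauses} if the reduction of Theorem~\ref{thm:lower} exists for $\nu\le cf$, with an absolute constant $c>0$. Formulas with $O(\log(d+1))$ clauses can be solved directly and mapped to fixed yes- or no-instances. This covers the cases in which a budget is too small for a construction below.

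A point or pair is \emph{hard} if it has weight $W+1$. Points and pairs are hard unless stated otherwise. Three of the reductions start from the following standard encoding.

\begin{lemma}\label{lem:sums}
Let $s\lfloor\log q\rfloor\ge8\nu$. In polynomial time, one can construct nonempty sets $S_1,\dots,S_s$, each of at most $q$ vectors in $\{0,\dots,5\}^{O(\nu)}$, and a vector $t$ of the same kind, such that the formula is satisfiable if and only if $t\in S_1+\dots+S_s$. The same holds with nonnegative integers of $O(\nu)$ bits in place of vectors.
\end{lemma}

\begin{proof}
Take a $0/1$ unknown for each literal, and two slack unknowns for each clause. Require complementary literals to sum to $1$. Require the three literals and two slacks of each clause to sum to $3$. This linear system has at most $8\nu$ unknowns, and it is solvable exactly when the formula is satisfiable. Split its columns into $s$ groups of at most $\lfloor\log q\rfloor$. Let $S_i$ be the set of subset sums of group $i$, and let $t$ be the right-hand side. The coefficients of each row sum to at most $5$, so we may also read the vectors as decimal numbers.
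\end{proof}

We write $S_i=\{\sigma_i(1),\dots,\sigma_i(q)\}$, repeating elements if necessary.

Some constructions use \emph{anchors}. These are points with specified coordinates in $\R^d$, among them the origin, whose mutual distances are the true ones and are hard. After an isometry, the surviving anchors of a solution lie at their specified positions. Each other point $v$ has a hard distance $\sqrt R$ to the origin. For an anchor $a$, the \emph{constraint} $\ip va=\gamma$ means that $\Delta(v,a)=R+\|a\|^2-2\gamma$. For two non-anchors, $\ip v{v'}=0$ means that $\Delta(v,v')=2R$.

\subsection{Outliers}

\begin{lemma}\label{lem:cover}
For every $d$, we can encode $\Omega(k_O\log(2+k_M/k_O))$ clauses.
\end{lemma}

\begin{proof}
Given a graph $G$, take the points $V(G)\cup\{o\}$. Put $\Delta=1$ on the edges of $G$ and $\Delta=0$ on all other pairs. The point $o$ and the pairs containing it are hard, so all surviving points coincide with $o$. Thus, in every dimension, deleting $O$ leaves exactly the errors $E(G-O)$.

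Suppose $k_M<189k_O$, and let $2\nu\le k_O$. Let $G$ have a triangle for each clause, and edges between contradictory literals. It has a vertex cover of size $2\nu$ exactly when the formula is satisfiable. Give its vertices weight $1$, and put $W=2\nu$.

Now suppose $\ell=\lfloor\log_{27}(k_M/(7k_O))\rfloor\ge1$, and let $4\nu\le\ell k_O$. Replace the occurrences of each variable by fresh variables, linked by a cycle of implications. This gives at most $4\nu$ clauses, with each variable in at most three of them. Split the clauses into $s\le k_O$ groups of at most $\ell$.

The vertices of $G$ are, for each group, the consistent choices of one literal from each of its clauses. Two vertices are adjacent if they belong to the same group or contradict each other. The formula is satisfiable exactly when $G$ has an independent set of size $s$. A group shares variables with at most $6\ell$ other groups, so
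\[
|E(G)|\le s(6\ell+1)9^\ell\le7\cdot27^\ell k_O\le k_M .
\]
If a group has no vertex, the formula is unsatisfiable. Remove the isolated vertices together with their groups, decreasing $s$ accordingly.

Give each edge weight $2$ and each vertex $v$ weight $2\deg(v)-1$. Put $W=2|E(G)|-s\ge0$. Deleting $O$ and modifying $E(G-O)$ costs
\[
2|E(G)|-|O|+2|E(G[O])| .
\]
So an independent set of size $s$ is a solution. Conversely, a solution has $|O|-2|E(G[O])|\ge s$. Removing one endpoint of each edge of $G[O]$ then leaves an independent set of size at least $s$.
\end{proof}

\begin{lemma}\label{lem:dimension}
We can encode $\Omega(k_O\log(2+d/k_O))$ clauses.
\end{lemma}

\begin{proof}
If $d<2k_O$, use Lemma~\ref{lem:cover}. Otherwise, apply the integer version of Lemma~\ref{lem:sums} with $s=k_O$ and $q=\lfloor d/s\rfloor$. The anchors are the origin, distinct coordinate vectors $e_{j,c}$ for $j\le s$ and $c\le q$, and the vectors
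\[
f_j=\sum_ce_{j,c},\qquad a=\sum_{j,c}\sigma_j(c)\,e_{j,c}.
\]
The anchors $e_{j,c}$ have weight $1$, and $W=s$. Add one point $v$ with $R=s$ and the constraints $\ip v{e_{j,c}}=0$, $\ip v{f_j}=1$ and $\ip va=t$.

If $\sum_j\sigma_j(c_j)=t$, delete the anchors $e_{j,c_j}$ and place $v$ at their sum. In particular, if the prescribed value $\Delta(v,a)$ is negative, then the formula is unsatisfiable, and we output a no-instance instead.

Conversely, the constraint on $f_j$ forces the deletion of some $e_{j,c_j}$, for each $j$. The budget allows no further deletion. So $\ip v{e_{j,c_j}}=1$, and $t=\ip va=\sum_j\sigma_j(c_j)$.
\end{proof}

\subsection{Distance modifications}

\begin{lemma}\label{lem:high}
For $d\ge6$, we can encode $\Omega(\Lambda_M)$ clauses.
\end{lemma}

\begin{proof}
Let $\mu=\lfloor\sqrt{k_M}/5\rfloor\ge1$. We use $\mu$ points $v_1,\dots,v_\mu$. Each of them selects $g$ numbers, and a running sum is passed from each point to the next. Put
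\[
(g,q)=\begin{cases}
\bigl(\min\{d-5,\mu\},\ \lfloor2\mu/g\rfloor\bigr)&\text{if }d-5<2\mu,\\
\bigl(\mu,\ \lfloor(d-5)/\mu\rfloor\bigr)&\text{if }d-5\ge2\mu .
\end{cases}
\]
Then $q\ge2$, and $\mu g\lfloor\log q\rfloor=\Omega(\Lambda_M)$ by~\eqref{eq:ranges}. Apply the integer version of Lemma~\ref{lem:sums} to obtain $t$ and sets $S_{i,j}$, for $i\le\mu$ and $j\le g$.

The origin and all $d$ coordinate vectors are anchors. Five of the coordinate vectors are named $r_0,r_1,u,\alpha,\beta$, and we write $r_i$ for $r_{i\bmod2}$. The others are \emph{data vectors}. The non-anchors are $v_1,\dots,v_\mu$ and $b_1,\dots,b_{\mu-1}$. A pair containing a non-anchor for which we prescribe nothing has distance $0$ and weight $0$.

\emph{Selection, first case.} Take data vectors $e_1,\dots,e_g$, and add $q$ copies of each as anchors. For each $\sigma\in S_{i,j}$, impose $\ip{v_i}{e_j}=\sigma$ with weight $1$, using a separate copy of $e_j$. Put $\lambda_i=e_1+\dots+e_g$ and $W=\sum_{i,j}(|S_{i,j}|-1)$. At most one constraint can hold for each $(i,j)$, so the budget forces exactly one to hold.

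\emph{Selection, second case.} Take data vectors $e_{j,c}$ for $j\le g$ and $c\le q$, and add the anchors $f_j=\sum_ce_{j,c}$. Impose the hard constraints $\ip{v_i}{f_j}=1$, and the constraints $\ip{v_i}{e_{j,c}}=0$ with weight $1$. Put $\lambda_i=\sum_{j,c}\sigma_{i,j}(c)e_{j,c}$ and $W=\mu g$. For each $(i,j)$, at least one constraint of weight $1$ fails. So exactly one fails, and the corresponding coordinate of $v_i$ is $1$.

In both cases, the possible values of $\ip{v_i}{\lambda_i}$ within the budget are exactly the elements of $S_{i,1}+\dots+S_{i,g}$.

\emph{Summation.} Add the anchors $a_i=\lambda_i+r_{i-1}-r_i$, and impose the hard constraints
\begin{gather*}
\ip{v_i}{a_i}=0,\quad\ip{v_i}{u}=1,\quad\ip{v_i}{\beta}=0,\quad\ip{v_1}{r_0}=0,\quad\ip{v_\mu}{r_\mu}=t,\\
\ip{b_i}{r_i}=1,\quad\ip{b_i}{v_i}=\ip{b_i}{v_{i+1}}=0 .
\end{gather*}
Also impose the hard constraint $\ip{b_i}{e}=0$ for every coordinate vector $e\notin\{r_i,u,\beta\}$. Together, these give
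\[
\ip{v_i}{r_i}=\ip{v_i}{r_{i-1}}+\ip{v_i}{\lambda_i},\qquad
\ip{v_{i+1}}{r_i}=-\ip{b_i}{u}=\ip{v_i}{r_i}.
\]
So every solution has $t=\sum_i\ip{v_i}{\lambda_i}$, and the formula is satisfiable.

Conversely, given a selection with sum $t$, set the coordinates as these equations dictate, and set the unused data coordinates to $0$. The $\alpha$-coordinate of $v_i$ and the $\beta$-coordinate of $b_i$ affect only the norms. Use them to make every squared norm equal to $R$. Here $R$ is an integer of polynomial bit length, large enough for this step and to make all prescribed squared distances nonnegative.

In this solution, a non-anchor has errors with at most $2\mu$ non-anchors, $\mu$ anchors $a_i$, $2\mu$ selection anchors, and $2\mu+4$ coordinate vectors. For the last count in the second case, note that fewer than $\mu$ data vectors are unused and that $v_i$ selects $\mu$ of them. The total number of errors is at most $2\mu\cdot11\mu\le k_M$.
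\end{proof}

In small dimension there is no room for a running sum. Instead, we hide the sum in the length of a cycle.

\begin{lemma}\label{lem:line}
For every $d$, we can encode $\Omega(m\log(m+1))$ clauses. Moreover, under ETH, \EMVD{} has no $2^{o(\sqrt{k_M}\log k_M)}|I|^{O(1)}$ algorithm even for $d=1$, unit weights and integer distances.
\end{lemma}

\begin{proof}
Let $p$ be the largest prime such that $N=3p^2$ satisfies $\binom N2\le k_M$. Then $p^2=\Theta(m)$. Apply the vector version of Lemma~\ref{lem:sums} with $s=\binom p2$ and $q=p$, and index the elements of each $S_i$ by $\mathbb F_p$. This accommodates $\Omega(m\log m)$ clauses.

\emph{From sums to matchings.} Choose distinct pairs $(a_i,a_i')\in\mathbb F_p^2$ for $i\le s$. For $1\le i\le p^2$ and $z=(x,y)\in\mathbb F_p^2$, put
\[
w(i,z)=\sigma_i(y-a_ix^2-a_i'x)\ \text{ if }i\le s,\qquad w(i,z)=0\ \text{ if }i>s .
\]
We claim that the formula is satisfiable if and only if some bijection $i\mapsto z_i$ onto $\mathbb F_p^2$ has $\sum_iw(i,z_i)=t$. One direction is clear.

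For the other, let $\sum_i\sigma_i(c_i)=t$. The $s$ curves $y=a_ix^2+a_i'x+c_i$ have $p$ points each, and any two share at most two points. By Cauchy--Schwarz, any $j\le s$ of them cover at least
\[
\frac{(jp)^2}{jp+2j(j-1)}\ge j
\]
points. By Hall's theorem, they have distinct representatives $z_1,\dots,z_s$. Extend these to a bijection.

\emph{From matchings to cycles.} Take $N$ points: the elements of $\mathbb F_p^2$, and points $l_i,r_i$ for $i\le p^2$. Extend the vectors by new coordinates, with unit vectors $\alpha_{i,z}$, $\beta_i$ and $\gamma_z$. Label the pairs as follows:
\begin{gather*}
\lambda(l_iz)=\alpha_{i,z},\qquad\lambda(zr_i)=\alpha_{i,z}+\beta_i+\gamma_z+w(i,z),\\
\lambda(r_il_{i+1})=0\quad(i<p^2),\qquad\lambda(r_{p^2}l_1)=\sum_i\beta_i+\sum_z\gamma_z+t .
\end{gather*}
Each remaining pair is labelled with a new unit vector of its own. Call a cycle \emph{balanced} if its labels sum to zero for some choice of signs. A bijection with sum $t$ gives the balanced Hamiltonian cycle $l_1z_1r_1l_2z_2r_2\cdots r_{p^2}l_1$.

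Conversely, consider any balanced cycle. It uses none of the remaining pairs. By the coordinate $\alpha_{i,z}$, it uses $l_iz$ if and only if it uses $zr_i$, and then with opposite signs. In that case, say that $i$ is matched to $z$. Each $z$ is matched at most once, since it has at most two neighbours on the cycle. Some $z$ is matched, since the pairs $r_il_{i+1}$ and $r_{p^2}l_1$ are disjoint and contain no cycle.

The coordinate $\gamma_z$ now shows that the cycle uses $r_{p^2}l_1$. It follows that every $z$ is matched, and that its pair $zr_i$ has the sign opposite to that of $r_{p^2}l_1$. By the coordinates $\beta_i$, every $i$ is matched exactly once. The original coordinates then give $\sum_iw(i,z_i)=t$.

\emph{The line.} Let $\psi$ read a vector as a number in base $10N$. A signed sum of at most $N$ labels has entries of absolute value at most $5N$. So $\psi$ maps it to zero only if it is zero. Give each pair $e$ distance $\psi(\lambda(e))$ and weight $1$, and put $W=\binom N2-N$.

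A solution realizes at least $N$ distances on $N$ points, so it realizes all distances of some cycle. On the line, this cycle is balanced. Conversely, if the formula is satisfiable, walking along the balanced Hamiltonian cycle with the appropriate signs realizes $N$ distances. Taking $k_O=0$ and $k_M=W$ makes the hard weights unnecessary, and proves the second statement.

\emph{Higher dimensions.} For $d\ge2$, add the origin and the coordinate vectors $e_3,\dots,e_d$ as anchors. Use hard constraints to give the $N$ points norm $1$ and make them orthogonal to these vectors. The points then lie on the unit circle of $\R^2=\mathbb C$.

Let $\pi_j$ be a Gaussian prime dividing the $j$-th rational prime congruent to $1$ modulo $4$. Redefine $\psi(\xi)=\prod_j(\pi_j/\bar\pi_j)^{\xi_j}$. By unique factorization, $\psi$ is an injective homomorphism from the integer vectors to the circle. Put $\Delta(e)=|1-\psi(\lambda(e))|^2$, a rational number computable in polynomial time. Two points of the circle realize this distance exactly when their ratio is $\psi(\lambda(e))^{\pm1}$. So the argument for the line applies unchanged.
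\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $\Lambda_O\le k_O\log(2+k_M/k_O)+k_O\log(2+d/k_O)$. So Lemmas~\ref{lem:cover} and~\ref{lem:dimension} encode $\Omega(\Lambda_O)$ clauses. If $d\ge6$, Lemma~\ref{lem:high} encodes $\Omega(\Lambda_M)$ clauses. If $d\le5$, then $\Lambda_M=O(m\log(m+1))$, and Lemma~\ref{lem:line} does so. Use the reduction for the larger of $\Lambda_O$ and $\Lambda_M$.
\end{proof}

\end{document}
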